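\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\calclayout
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathcal M}

\title[Pair correlation for $n+\log n$ via M\"untz's formula]{%
Metric Poissonian Pair Correlation for $n+\log n$:\\
A Short Proof via M\"untz's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
We give a short proof of the theorem of Tan, Zhang and Zhou that almost
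every dilate of the sequence $(n+\log n)_{n\ge1}$ has Poissonian pair
correlation. After a rescaling of the window, the pair count is a sum of one
function over the multiples of a real number. M\"untz's formula then gives its
main term and its mean square error exactly.
\end{abstract}
\maketitle

\section{Introduction}

Aistleitner, El-Baz and Munsch \cite[Open Problem~2]{AEM} asked whether
$(\alpha(n+\log n))$ has Poissonian pair correlation for almost every $\alpha$,
and Tan, Zhang and Zhou \cite{TZZ1} showed that it does. The purpose of this
paper is to prove their theorem more simply. We begin with the definitions and
the earlier work.

For a real sequence $(a_n)$, a real number $\alpha$ and $s>0$, put
\[
 R_N(s,\alpha)=\frac1N\,\sharp\Bigl\{1\le m\ne n\le N:
   \|\alpha(a_m-a_n)\|_{\RR/\ZZ}\le\frac sN\Bigr\},
\]
where $\|x\|_{\RR/\ZZ}=\min_{\ell\in\ZZ}|x-\ell|$. The sequence $(\alpha a_n)$
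has \emph{Poissonian pair correlation} (PPC) if $R_N(s,\alpha)\to2s$ for all
$s>0$, as happens almost surely for independent uniform points on the circle.
This property is stronger than uniform distribution modulo one \cite{ALP,GL}.
If it holds for Lebesgue almost every $\alpha\in\RR$, then $(a_n)$ is said to
have \emph{metric PPC}.

\medskip

\noindent\textbf{Explicit examples.}
PPC is known for $(\sqrt n)$ with the squares omitted \cite{EMV}, and for
$(\alpha n^c)$ with $\alpha>0$ and $0<c<43/117$ \cite{RadSh}. Shortly after
\cite{TZZ1} appeared, Yesha \cite{Yesha} proved PPC for
$(\alpha n+\beta\log n)$ whenever $\beta\ne0$ and $\alpha$ is a non-Liouville
irrational. Tan, Zhang and Zhou \cite{TZZ3} then refined Yesha's method and
found all pairs $(\alpha,\beta)$ for which this sequence has PPC.

\medskip

\noindent\textbf{Metric PPC.}
The metric theory began with the work of Rudnick and Sarnak \cite{RS} on
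$(n^d)$ for integers $d\ge2$. Sufficient conditions in terms of additive energy
were given in \cite{ALL} for integer sequences and in \cite{AEM,KW} for real
ones. Three sequences of slow growth were left open in \cite{AEM}: the sequence
$(n^c)$ with $0<c<1$, settled by Rudnick and Technau \cite{RT}; the sequence
$(n\log n)$, settled in \cite{TZZ2}; and the one considered here.

\begin{theorem}[\cite{TZZ1}, Theorem 1.2]\label{thm:main}
Let $a_n=n+\log n$. For almost every $\alpha\in\RR$, we have
$\lim_{N\to\infty}R_N(s,\alpha)=2s$ for all $s>0$.
\end{theorem}

In the rest of the paper $a_n=n+\log n$. For $\theta>0$ and a compactly
supported function $g\colon\RR\to\RR$, define
\begin{equation}\label{eq:S}
 S_N(g,\theta)=\frac2N\sum_{1\le n<m\le N}\ \sum_{\ell\ge1}
   g\bigl(N(\ell\theta-(a_m-a_n))\bigr).
\end{equation}
This is the pair correlation of the undilated sequence $(a_n)$ modulo $\theta$.
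Call $\mu\in(0,1)$ \emph{admissible} if the Riemann zeta function satisfies
\[
 \zeta(\tfrac12+it)\ll_\mu|\tfrac12+it|^{\mu}\qquad(t\in\RR).
\]
Every $\mu\in(1/6,1)$ is admissible, by the classical bound of Hardy and
Littlewood (Lemma~\ref{lem:weyl}). We deduce Theorem~\ref{thm:main} from the
case $\mu=1/5$ of the next estimate.

\begin{theorem}\label{thm:mean-square}
Let $\mu$ be admissible, let $B\ge1$, and let $g\in C_c^\infty(\RR)$ be
supported in $[-B,B]$, with $|g|,|g'|\le B$. Then, for $N\ge2B$,
\[
 \int_0^\infty\Bigl|S_N(g,\theta)-\frac{N-1}{N\theta}\int_\RR g\Bigr|^2\dd\theta
 \ll_{B,\mu}N^{4\mu-1}\log^2N.
\]
\end{theorem}

Theorem~\ref{thm:mean-square} also implies the moment estimate
\cite[Theorem~1.3]{TZZ1}, and improves its exponent when combined with
Bourgain's bound for $\zeta$; see Remark~\ref{rem:fixed}.

\medskip

\noindent\textbf{Strategy.}
Since PPC is a statement about all $s$ at once, we are free to let the window
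depend on $\alpha$. We take its length proportional to $|\alpha|$ and put
$\theta=1/|\alpha|$, which leads to \eqref{eq:S}. The pair count then has the
form $\sum_{\ell\ge1}f(\ell\theta)$, where $f$ has one bump at each difference
$a_m-a_n$ and \emph{does not depend on $\theta$}. M\"untz's formula gives the
identity
\begin{equation}\label{eq:identity}
 \int_0^\infty\Bigl|\sum_{\ell\ge1}f(\ell\theta)
     -\frac1\theta\int_0^\infty f\Bigr|^2\dd\theta
 =\frac1{2\pi}\int_\RR\bigl|\zeta(\tfrac12+it)\,\MM f(\tfrac12+it)\bigr|^2\dd t,
\end{equation}
where $\MM$ is the Mellin transform. The term subtracted on the left is the
Poissonian main term. On the right, $\MM f$ is concentrated on $|t|\ll N^2$, so
the factor $|\zeta|^2$ costs $N^{4\mu}$. What is left is $\int f^2$, and an
elementary count shows that this is $O(N\log^2N)$.

The idea of combining a Mellin transform, cancellation in $\sum j^{it}$ and a
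count of differences at scale $1/N$ is due to Tan, Zhang and Zhou \cite{TZZ1}.
The zeta function was used for metric PPC of real sequences, through its
moments, in \cite{AEM}. Our contribution is the rescaling that makes
\eqref{eq:identity} applicable. This identity replaces the Poisson summation,
the dyadic decomposition of frequencies and differences, the oscillatory kernel
estimate and the Gaussian mean value estimate of \cite{TZZ1}. The remaining
exponential sum estimate is the Hardy--Littlewood bound. We include its short
proof, from the two van der Corput inequalities that are also quoted in
\cite{TZZ1}.

Theorem~\ref{thm:main} follows from \cite{Yesha} or \cite{TZZ3} as well. Those
proofs use rational approximations to $\alpha$ to obtain a joint
equidistribution theorem, derive from it the count of pairs with $n$ and $m-n$
both of order $N$, and bound two boundary ranges by separate arguments. None of
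these steps is needed here. Unlike those papers, however, we obtain no
information about any individual $\alpha$.

\medskip

\noindent\textbf{Organization.}
The count is in Section~\ref{sec:count}. In Section~\ref{sec:reduction} we
prove \eqref{eq:identity} and bound its right-hand side. Both theorems are
deduced in Section~\ref{sec:completion}.

\medskip

\noindent\textbf{Notation.}
We write $\{x\}=x-\lfloor x\rfloor$ and $\ee(x)=\exp(2\pi ix)$. The norm
$\|\cdot\|_2$ is that of $L^2(0,\infty)$ with Lebesgue measure. Constants
implied by $\ll$ and $\asymp$ depend only on the parameters shown as subscripts.

\section{A counting estimate for the differences}\label{sec:count}

For positive integers $n,h$ with $n+h\le N$, write
\[
 \Delta_h(n)=a_{n+h}-a_n=h+\log\frac{n+h}{n},
 \qquad\text{so that}\qquad h<\Delta_h(n)\le h+\log N.
\]
Given $B\ge1$ and $N\ge2B$, let $\nu(y)$ be the number of such pairs $(n,h)$
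with $|y-\Delta_h(n)|\le B/N$. Then $\nu$ vanishes outside $[1/2,3N]$.

The next bound takes the place of the four-point estimate in
\cite[Section~2]{TZZ1}. It rests on the same two observations: a difference
nearly determines $h$, and for fixed $h$ the differences are well spaced. For
the form of the spacing bound used below, see also the proof of
\cite[Lemma~3.1]{TZZ3}.

\begin{proposition}\label{prop:count}
We have $\|\nu\|_2^2\ll_BN\log^2N$.
\end{proposition}

\begin{proof}
Write $\nu=\sum_{1\le h<N}\nu_h$, where $\nu_h$ counts the pairs with a given
$h$. For real $x\in[1,N-h]$,
\[
 -\Delta_h'(x)=\frac h{x(x+h)}\ge\frac h{N^2}.
\]
Hence $\nu_h(y)\le1+2BN/h\le3BN/h$. Also $\int\nu_h\le N\cdot2B/N=2B$, and so
$\|\nu_h\|_2^2\le6B^2N/h$.

If $\nu_h(y)\ne0$, then $y-\log N-\frac12\le h\le y+\frac12$. For each $y$
this allows at most $2+\log N$ values of $h$. By the Cauchy--Schwarz inequality,
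\[
 \|\nu\|_2^2\le(2+\log N)\sum_{1\le h<N}\|\nu_h\|_2^2\ll_BN\log^2N.\qedhere
\]
\end{proof}

\section{Exact Mellin reduction}\label{sec:reduction}

This section is independent of the sequence $(a_n)$. For
$f\in C_c^\infty(0,\infty)$, set
\[
 Pf(\theta)=\sum_{\ell\ge1}f(\ell\theta)-\frac1\theta\int_0^\infty f(y)\dd y,
 \qquad Df(y)=yf'(y).
\]

\begin{proposition}\label{prop:reduction}
If $\mu$ is admissible and $f\in C_c^\infty(0,\infty)$, then
\[
 \|Pf\|_2\ll_\mu\|f\|_2^{1-\mu}\,\|Df\|_2^{\mu}.
\]
\end{proposition}

\subsection{M\"untz's formula}

Let $\MM F(z)=\int_0^\infty F(y)y^{z-1}\dd y$. If $F\in L^2(0,\infty)$ and this
integral converges absolutely for $\operatorname{Re}z=1/2$, then Plancherel's
theorem for $u\mapsto F(e^u)e^{u/2}$ reads
\begin{equation}\label{eq:plancherel}
 \|F\|_2^2=\frac1{2\pi}\int_\RR|\MM F(\tfrac12+it)|^2\dd t.
\end{equation}
For $f\in C_c^\infty(0,\infty)$, integration by parts gives
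\begin{equation}\label{eq:parts}
 \MM(Df)(z)=-z\,\MM f(z).
\end{equation}

The following formula is due to M\"untz; see \cite[\S2.11]{Titchmarsh}, and see
\cite{BD} for the operator $P$ and its expression as a convolution.

\begin{lemma}\label{lem:muntz}
Let $f\in C_c^\infty(0,\infty)$. Then $Pf(\theta)\ll_f\min(1,1/\theta)$, and
\[
 \MM(Pf)(z)=\zeta(z)\,\MM f(z)\qquad(0<\operatorname{Re}z<1).
\]
\end{lemma}

\begin{proof}
Since $f(\ell\theta)=-\int_{\ell\theta}^\infty f'(y)\dd y$ and
$\int_0^\infty f(y)\dd y=-\int_0^\infty yf'(y)\dd y$, we have
\[
 Pf(\theta)=\int_0^\infty f'(y)\,\{y/\theta\}\dd y.
\]
The inequality $\{y/\theta\}\le\min(1,y/\theta)$ gives the first claim and
justifies the use of Fubini's theorem below. For $0<\operatorname{Re}z<1$ we
have the standard representation
$\zeta(z)=-z\int_0^\infty\{x\}x^{-z-1}\dd x$ \cite[(2.1.5)]{Titchmarsh}.
Substituting $\theta=y/x$ and using \eqref{eq:parts}, we get
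\[
 \MM(Pf)(z)=\int_0^\infty f'(y)y^z\dd y\int_0^\infty\{x\}x^{-z-1}\dd x
 =\zeta(z)\,\MM f(z).\qedhere
\]
\end{proof}

\subsection{The zeta function on the critical line}

The next lemma is a textbook result \cite[Theorem~5.12]{Titchmarsh}. We recall
van der Corput's proof for completeness.

\begin{lemma}\label{lem:weyl}
For $|t|\ge2$ we have $\zeta(\frac12+it)\ll|t|^{1/6}\log|t|$. In particular,
every $\mu\in(1/6,1)$ is admissible.
\end{lemma}

\begin{proof}
Let $\phi$ be a real $C^2$ function on an interval $J$ of length at most $M$,
where $M\ge1$, and put $U=\sum_{n\in J}\ee(\phi(n))$. The second derivative test
and the differencing inequality \cite[Theorem~2.2 and Lemma~2.5]{GK} state that
\begin{gather}
 U\ll M\lambda^{1/2}+\lambda^{-1/2}
   \qquad\text{if }|\phi''|\asymp\lambda>0\text{ on }J,\label{eq:second}\\
 |U|^2\ll\frac{M^2}Q+\frac MQ\sum_{1\le r<Q}
   \Bigl|\sum_{n,\,n+r\in J}\ee\bigl(\phi(n+r)-\phi(n)\bigr)\Bigr|,
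   \label{eq:difference}
\end{gather}
the latter for all integers $1\le Q\le M$.

By symmetry assume $t\ge2$. Take $\phi(x)=-t\log x/(2\pi)$ and
$J\subset[M,2M]$ with $1\le M\le t$. We claim that $U\ll M^{1/2}t^{1/6}$. This
is trivial if $M\le t^{1/3}$. If $M\ge t^{2/3}$, then \eqref{eq:second} with
$\lambda=t/M^2$ gives $U\ll t^{1/2}$, which suffices. Otherwise, apply
\eqref{eq:difference} with $Q=\lfloor Mt^{-1/3}\rfloor$ and bound the inner sums
by \eqref{eq:second} with $\lambda=rt/M^3$. This gives
\[
 |U|^2\ll\frac{M^2}Q+M\Bigl(\frac{Qt}M\Bigr)^{1/2}
      +M\Bigl(\frac{M^3}{Qt}\Bigr)^{1/2}
 \ll Mt^{1/3}+M^2t^{-1/3}\ll Mt^{1/3},
\]
as claimed. Finally, $\zeta(\frac12+it)=\sum_{n\le t}n^{-1/2-it}+O(1)$ by
\cite[Theorem~4.11]{Titchmarsh}. By the claim and partial summation, each of
the $O(\log t)$ dyadic blocks of this sum is $O(t^{1/6})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}

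\begin{proof}
Lemma~\ref{lem:muntz} and \eqref{eq:plancherel} with $F=Pf$ give
\eqref{eq:identity}. Write $z=\frac12+it$. By the admissibility of $\mu$ and
H\"older's inequality,
\begin{align*}
 \|Pf\|_2^2&\ll_\mu\int_\RR|z|^{2\mu}|\MM f(z)|^2\dd t\\
 &\le\Bigl(\int_\RR|\MM f(z)|^2\dd t\Bigr)^{1-\mu}
    \Bigl(\int_\RR|z\,\MM f(z)|^2\dd t\Bigr)^{\mu}.
\end{align*}
By \eqref{eq:plancherel} and \eqref{eq:parts}, the last two integrals equal
$2\pi\|f\|_2^2$ and $2\pi\|Df\|_2^2$.
\end{proof}

\section{Conclusion of the metric argument}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:mean-square}]
Put
\[
 f(y)=\sum_{1\le n<m\le N}g\bigl(N(y-(a_m-a_n))\bigr).
\]
Then $|f|\le B\nu$ and $|f'|\le BN\nu$. As $\nu$ vanishes outside $[1/2,3N]$,
we have $f\in C_c^\infty(0,\infty)$ and $|Df|\le3BN^2\nu$. Moreover
$\int f=\frac{N-1}2\int g$, so that
\begin{equation}\label{eq:error}
 E_N(g,\theta):=S_N(g,\theta)-\frac{N-1}{N\theta}\int_\RR g=\frac2N\,Pf(\theta).
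\end{equation}
Propositions~\ref{prop:reduction} and~\ref{prop:count} now give
\[
 \|E_N(g,\cdot)\|_2^2\ll_{B,\mu}N^{-2}\,N^{4\mu}\,\|\nu\|_2^2
 \ll_BN^{4\mu-1}\log^2N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the standard subsequence argument (see, for example, \cite{RT}). Take
$\mu=1/5$ and $N_k=k^6$. For each $g\in C_c^\infty(\RR)$ and all large $k$,
Theorem~\ref{thm:mean-square} gives
$\|E_{N_k}(g,\cdot)\|_2^2\ll_gk^{-6/5}\log^2k$. This is summable, so
$\sum_k|E_{N_k}(g,\theta)|^2<\infty$ for almost every $\theta>0$. For these
$\theta$,
\begin{equation}\label{eq:subsequence}
 S_{N_k}(g,\theta)\longrightarrow\frac1\theta\int_\RR g.
\end{equation}

For each pair of rationals $0<p<q$ choose a smooth $g$ with
$\mathbf 1_{[-p,p]}\le g\le\mathbf 1_{[-q,q]}$. Almost every $\theta>0$
satisfies \eqref{eq:subsequence} for all of these countably many functions. Fix
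such a $\theta$, and write $T_N(u)=S_N(\mathbf 1_{[-u,u]},\theta)$. Since $S_N$
is monotone in $g$, we have $T_{N_k}(u)\to2u/\theta$ for every real $u>0$.

Let $\rho>1$. If $k$ is so large that $N_{k+1}\le\rho N_k$, and
$N_k\le N\le N_{k+1}$, then \eqref{eq:S} shows that
\[
 \rho^{-1}\,T_{N_k}(u/\rho)\le T_N(u)\le\rho\,T_{N_{k+1}}(\rho u).
\]
Letting $N\to\infty$ and then $\rho\to1$, we obtain $T_N(u)\to2u/\theta$ for
every $u>0$.

Now let $\alpha=\pm1/\theta$, $s>0$ and $N>\max(2s,s\theta)$. For $n<m$, the
condition $\|\alpha(a_m-a_n)\|_{\RR/\ZZ}\le s/N$ means that
\[
 |\ell\theta-(a_m-a_n)|\le s\theta/N\qquad\text{for some }\ell\in\ZZ.
\]
Such an $\ell$ is unique because $N>2s$, and positive because
$a_m-a_n>1>s\theta/N$. Therefore
\[
 R_N(s,\alpha)=T_N(s\theta)\longrightarrow2s.
\]
The maps $\theta\mapsto\pm1/\theta$ send null sets to null sets, so this proves
the theorem.
\end{proof}

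\begin{remark}\label{rem:fixed}
Although it is not needed for Theorem~\ref{thm:main}, the mean square estimate
can be transferred to a window independent of $\alpha$. Let $I=[a,b]$ with
$0<a<b$, and let $g\in C_c^\infty(\RR)$ be real and even. The statistic studied
in \cite{TZZ1} is
\[
 R_N(g,\alpha)=\frac1N\sum_{1\le m\ne n\le N}\sum_{\ell\in\ZZ}
   g\bigl(N(\alpha(a_n-a_m)+\ell)\bigr).
\]
Put $g_\lambda(x)=g(\lambda x)$. Choose $B$ so that $g_\lambda$ and
$\partial_\lambda g_\lambda$ satisfy the hypotheses of
Theorem~\ref{thm:mean-square} for all $\lambda\in I$. For $N\ge2B$ and
$\alpha\in I$ we have, in the notation of \eqref{eq:error},
\[
 R_N(g,\alpha)-\frac{N-1}N\int_\RR g=E_N(g_\alpha,1/\alpha).
\]
The inequality $\sup_I|F|^2\ll_I\int_I(|F|^2+|F'|^2)$, applied to
$F(\lambda)=E_N(g_\lambda,\theta)$, gives
\[
 \sup_{\lambda\in I}|E_N(g_\lambda,\theta)|^2\ll_I\int_I
  \bigl(|E_N(g_\lambda,\theta)|^2
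       +|E_N(\partial_\lambda g_\lambda,\theta)|^2\bigr)\dd\lambda.
\]
We integrate over $\theta=1/\alpha\in[1/b,1/a]$ and apply
Theorem~\ref{thm:mean-square} for each $\lambda$. The result is
\[
 \int_I\Bigl|R_N(g,\alpha)-\int_\RR g\Bigr|^2\dd\alpha
 \ll_{I,g,\mu}N^{4\mu-1}\log^2N,
\]
which also holds trivially for $2\le N<2B$. Bourgain \cite{Bourgain} proved
that every $\mu\in(13/84,1)$ is admissible. The left-hand side is therefore
$O_{I,g,\varepsilon}(N^{-8/21+\varepsilon})$ for every $\varepsilon>0$, which
improves the bound $O_{I,g}(N^{-1/3}\log^2(2N))$ of \cite[Theorem~1.3]{TZZ1}.
\end{remark}

\end{document}
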